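# A sharp free de Finetti theorem from a single quantum permutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curran proved that an infinite quantum exchangeable sequence of algebras is free with amalgamation, and that a quantum exchangeable sequence of length $n$ is free up to an error $D_k/n$ on words of length $k$. His constants $D_k$ grow at least exponentially. We prove the bound $11k^2/n$ for all $n$ and $k$, and show that its order is optimal. We also weaken the hypothesis of both theorems: exchangeability and invariance under one arbitrary magic unitary with noncommuting entries suffice. For this we show that every quantum group $S_n\subsetneq G\subseteq S_n^+$ has the same Haar moments as $S_n^+$ up to order $n/8$.

## 1. Introduction

Let $C$ be a unital $*$-algebra and $M$ a von Neumann algebra with a faithful normal state $\varphi$, not necessarily tracial. Let $\rho_j:C\to M$ be unital $*$-homomorphisms whose ranges generate $M$.

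A *magic unitary* is an $n\times n$ matrix $u$ of projections in a unital C\*-algebra whose rows and columns sum to $1$. Call it *non-classical* if two of its entries do not commute. Such matrices exist exactly when $n\ge4$. For $\mathbf i,\mathbf j\in[n]^k$ put $u_{\mathbf{ij}}=u_{i_1j_1}\cdots u_{i_kj_k}$. A function $f:[n]^k\to\mathbb C$ is *$u$-invariant* if
$$\sum_{\mathbf i}f(\mathbf i)\,u_{\mathbf{ij}}=f(\mathbf j)\,1\qquad\text{for all }\mathbf j.\tag{1}$$

The sequence $(\rho_1,\dots,\rho_n)$ is $u$-invariant if all its moment functions $\mathbf i\mapsto\varphi(\rho_{i_1}(c_1)\cdots\rho_{i_k}(c_k))$ are. It is *exchangeable* if it is invariant under all permutation matrices, and *quantum exchangeable* if it is invariant under all magic unitaries. An infinite sequence has either property if all its initial segments do.

Given a $\varphi$-preserving conditional expectation $E:M\to B$, let $\tilde\rho_j=\rho_j*\mathrm{id}:C*B\to M$. A *free model* is a family of unital $*$-homomorphisms $\phi_j$ from $C$ into a $B$-valued probability space $(A',E')$ that is free over $B$ and satisfies $E'\tilde\phi_j=E\tilde\rho_1$ for all $j$. These conditions determine its $B$-valued moments.

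### Previous results

Extending Köstler and Speicher [KS], Curran proved that an infinite sequence is quantum exchangeable if and only if it is free and identically distributed with respect to some $\varphi$-preserving conditional expectation [Cu, Theorem 1.1]. For a quantum exchangeable sequence of length $n$ he found $E$ such that
$$\big\|E[\tilde\rho_{j_1}(\beta_1)\cdots\tilde\rho_{j_k}(\beta_k)]-E'[\tilde\phi_{j_1}(\beta_1)\cdots\tilde\phi_{j_k}(\beta_k)]\big\|\le \frac{D_k}{n}\tag{2}$$
whenever $\beta_l\in C*B$ and $\|\tilde\rho_1(\beta_l)\|\le1$ [Cu, Theorems 1.2 and 4.16].

His $D_k$ is defined by a sum over pairs of noncrossing partitions. By [Cu, Lemma 4.12], each covering pair contributes $1$ in the limit, so $D_k\ge \mathrm{Cat}_k-1$, where $\mathrm{Cat}_k$ is the Catalan number. Banica, Curran and Speicher [BCS, Theorem 4.8] extended (2) to other easy quantum groups, also by Weingarten calculus. J. Wang [Wa] recently characterized finite invariant sequences by their moments and cumulants. I know of no earlier subexponential bound on $D_k$.

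The hypothesis of the infinite theorem has been weakened in two ways. Quantum spreadability suffices [Cu2]. So does exchangeability together with invariance under $S_4^+$ acting on four terms and fixing all the others, by the generation theorem of Brannan, Chirvasitu and Freslon [BCF].

Allowing an arbitrary non-classical symmetry runs into the Banica–Bichon *maximality conjecture*, that no quantum group lies strictly between $S_n$ and $S_n^+$. This is known for $n\le5$ [BB, Ba]. For general $n$, an intermediate quantum group is known to have the Haar moments of $S_n^+$ up to order five (Freslon and Speicher) and, most recently, up to order six (McCarthy). See [Mc] for both results.

### New results

Let $\mathcal A=C^{(1)}*\cdots*C^{(n)}*B$. Let $\mathcal A_k$ be the span of the words $\beta_1^{(j_1)}\cdots\beta_k^{(j_k)}$ with $\beta_l\in C*B$. Write $\tilde\rho$ and $\tilde\phi$ for the induced homomorphisms on $\mathcal A$.

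Let $\|w\|_{\max}$ be the supremum of $\|\Theta(w)\|$ over all unital $*$-representations $\Theta$ of $\mathcal A$ such that $\|\Theta(\beta^{(j)})\|\le\|\tilde\rho_1(\beta)\|$ for all $j$ and $\beta$. This is the norm of the full amalgamated free product.

**Theorem A.** *Suppose $(\rho_1,\dots,\rho_n)$ is exchangeable and invariant under one non-classical magic unitary. Then there is a $\varphi$-preserving conditional expectation $E:M\to B$ for which the $\rho_j$ are identically distributed and*
$$\|E\tilde\rho(w)-E'\tilde\phi(w)\|\le\frac{11k^2}{n}\,\|w\|_{\max}\qquad(k\ge1,\ w\in\mathcal A_k).$$
*In particular, (2) holds with $D_k=11k^2$. For a quantum exchangeable sequence, $E$ is Curran's expectation.*

The bound covers linear combinations of words. It is therefore a variation-distance estimate in each degree, in the spirit of Diaconis and Freedman [DF].

**Theorem B (sharpness).**

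1. *For all $n\ge4$ and $k\ge3$ there are a tracial quantum exchangeable sequence and a single word in $\rho_1,\rho_2$ for which the left side of (2), with Curran's expectation, is at least $\frac1{24}\min(1,k^2/n)$.*
2. *Suppose constants $(D_k)$ have the property that every finite quantum exchangeable sequence admits some $E$ satisfying (2) for all $k$, even if only for letters $\beta_l\in C$. Then $D_k\ge2\lfloor (k-1)/2\rfloor^2$.*

Thus the optimal constants in [Cu, Theorem 1.2] have order $k^2$, whichever subalgebra $B$ is used.

**Theorem C.** *For an infinite exchangeable sequence $(\rho_j)$, the following are equivalent.*

1. *For infinitely many $n$, the sequence $(\rho_1,\dots,\rho_n)$ is invariant under some non-classical magic unitary.*
2. *The sequence is free and identically distributed with respect to a $\varphi$-preserving conditional expectation.*

No compatibility between the magic unitaries for different $n$ is assumed. The weaker hypothesis in Theorems A and C rests on the following result.

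**Theorem D.** *Let $S_n\subsetneq G\subseteq S_n^+$ be a compact quantum group. If $k\le\max(4,n/8)$, then $G$ and $S_n^+$ have the same invariant functions on $[n]^k$, and hence the same Haar moments of order $k$.*

This replaces order six by an order linear in $n$, an improvement as soon as $n\ge56$. It does not settle the maximality conjecture.

### Sources of the ideas

Theorem D is proved by studying a new invariant of lowest degree, a standard device for planar algebras [Jo]. Here we treat its squared modulus as a probability measure.

The bound in Theorem A uses polynomial interpolation in the reciprocal of the size of an urn. This idea comes from the quantum collision problem [AS, Zh] and is close to the polynomial method of [CGTV]. The additional ingredient here is that monoidal equivalence [BDV, DV] supplies urns of every *real* size in $[4,n-4]$.

The lower bound uses the familiar Chebyshev identity for a product of two reflections.

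## 2. Preliminaries

Let $n\ge4$. For a partition $\pi$ of $k$ points, let $\delta_\pi(\mathbf i)=1$ if $\mathbf i$ is constant on the blocks of $\pi$, and $\delta_\pi(\mathbf i)=0$ otherwise. In $\ell^2([n]^k)$ we have $\langle\delta_\pi,\delta_\sigma\rangle=n^{|\pi\vee\sigma|}$. Here $|\cdot|$ counts blocks, and the join is taken among all partitions. Put
$$\mathcal N_k=\operatorname{span}\{\delta_\pi:\pi\in NC(k)\}.$$

By [BC], $\mathcal N_k$ is the space of functions invariant under all magic unitaries, and the Gram matrix of these $\delta_\pi$ has an inverse $\mathrm{Wg}$. The Haar state $h$ of $S_n^+$ is given by
$$h(u_{\mathbf{ij}})=\sum_{\pi,\sigma\in NC(k)}\delta_\pi(\mathbf i)\,\mathrm{Wg}(\pi,\sigma)\,\delta_\sigma(\mathbf j).\tag{3}$$

Let $G\subseteq S_n^+$ have magic unitary $u$ and Haar state $h_G$. Let $\mathcal F_k\supseteq\mathcal N_k$ be the space of $u$-invariant functions. The matrix $(h_G(u_{\mathbf{ij}}))$, acting on row vectors, is the orthogonal projection onto $\mathcal F_k$. So $\mathcal F_k=\mathcal N_k$ implies that $h_G$ satisfies (3).

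The families $(\mathcal F_k)$ and $(\mathcal N_k)$ are closed under the following operations:

- tensor products;
- identifying two adjacent variables;
- summing over a variable;
- the reflection $f^\dagger(i_1,\dots,i_k)=\overline{f(i_k,\dots,i_1)}$;
- cyclic rotation of the variables.

The first four follow at once from (1). For rotation, multiply (1) on the right by $u_{aj_k}$ and on the left by $u_{ab}$, and sum over $j_k$ and $a$.

## 3. Proof of Theorem D

Put $\gamma=1/(n-2)$. For $d\ge1$, let $K_d\subset\ell^2([n]^{d+1})$ consist of the functions $g(x_0,\dots,x_d)$ such that

- $g(x)=0$ whenever $x_l=x_{l+1}$ for some $0\le l<d$;
- $g$ has sum zero in each of the variables $x_1,\dots,x_{d-1}$.

Fixing $x_0=a$ and $x_d=b$ gives a decomposition $K_d=\bigoplus_{a,b}K_d(a,b)$. Let $P_d$ be the orthogonal projection onto $K_d$.

To $f:[n]^{2d}\to\mathbb C$ associate the operator $\hat f$ on $\ell^2([n]^{d+1})$ with matrix
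$$\hat f(x,y)=\delta_{x_0y_0}\,\delta_{x_dy_d}\,f(x_0,\dots,x_d,y_{d-1},\dots,y_1).$$
The map $f\mapsto\hat f$ is an isometry for the Hilbert–Schmidt norm. The identity operator is $\hat\delta_\pi$ for a noncrossing $\pi$.

**Lemma 1.**

(a) $\sum_a\dim K_d(a,a)\le\gamma\dim K_d$.

(b) *If $f\in\mathcal N_{2d}$, then $P_d\hat fP_d\in\mathbb CP_d$.*

*Proof.* (a) Fix $a$, and view $K_d(a,b)$ as a space of functions of $x_1,\dots,x_{d-1}$. Let $L_d\supseteq K_d(a,b)$ be defined by the same conditions, except the vanishing at $x_{d-1}=b$. It does not depend on $b$. Put $\ell_d=\dim L_d$ and $s_d=\sum_b\dim K_d(a,b)$. Then $\ell_1=1$ and $s_1=n-1$.

For $d\ge2$, the space $K_d(a,b)$ is the kernel of the map $L_d\to K_{d-1}(a,b)$ that sets $x_{d-1}=b$. The space $L_d$ is the kernel of the summation map $\bigoplus_bK_{d-1}(a,b)\to L_{d-1}$. Hence
$$s_d\ge n\ell_d-s_{d-1},\qquad \ell_d\ge s_{d-1}-\ell_{d-1}.$$
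If $s_{d-1}\ge(n-2)\ell_{d-1}$, then $\ell_d\ge s_{d-1}/2$, and so $s_d\ge(n-2)\ell_d$. By induction, $\dim K_d(a,a)\le\ell_d\le\gamma s_d$. Now sum over $a$.

(b) Let $\pi\in NC(2d)$. Then $\hat\delta_\pi(x,y)=\delta_{\pi'}(x_0,\dots,x_d,y_d,\dots,y_0)$, where $\pi'$ is noncrossing and joins $x_0$ to $y_0$ and $x_d$ to $y_d$. If $\pi'$ joins some $x_l$ to $x_{l+1}$, or has a singleton $x_l$, then every column of $\hat\delta_\pi$ is orthogonal to $K_d$. The same holds for $y$ and the rows. In these cases $P_d\hat\delta_\pi P_d=0$.

In the remaining case no block contains two $x$'s. Otherwise take a closest such pair. It is not adjacent, and by the noncrossing property any point between the two is a singleton or belongs to a closer pair, which is impossible. Likewise no block contains two $y$'s. So $\pi'$ pairs each $x_l$ with $y_l$, and $\hat\delta_\pi=1$. ∎

Now let $S_n\subsetneq G\subseteq S_n^+$, so that the entries of $u$ do not all commute. Suppose $k$ is minimal with $\mathcal F_k\ne\mathcal N_k$.

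Elements of $\mathcal F_k$ are $S_n$-invariant, so they are combinations of the $\delta_\pi$ over all partitions. Hence $k\ge4$. If $k=4$, then $\mathcal F_4$ contains the only crossing function $\delta_{i_1i_3}\delta_{i_2i_4}$, so
$$\sum_{a,b}u_{aj}u_{bl}u_{aj}u_{bl}=1.$$
Multiplying by $p=u_{aj}$ on the left and $q=u_{bl}$ on the right gives $pqpq=pq$. An idempotent contraction is self-adjoint, so all entries commute, a contradiction.

Thus $k\ge5$. We assume $n\ge8k$ and derive a contradiction.

**Step 1: the new invariants.** Let $\mathcal W=\mathcal F_k\ominus\mathcal N_k$. This space is nonzero and invariant under rotation. Index the variables as $i_0,\dots,i_{k-1}$, with subscripts modulo $k$.

Let $T$ be the operation of identifying two adjacent variables, or of summing over one variable. Then $T^*\mathcal N_{k-1}\subseteq\mathcal N_k$. For $\xi\in\mathcal W$, the function $T\xi$ therefore lies in $\mathcal F_{k-1}=\mathcal N_{k-1}$ and is orthogonal to that space. So $T\xi=0$. Thus $\xi$ vanishes when two cyclically adjacent variables agree, and it has sum zero in each variable.

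For $0\ne\xi\in\mathcal W$, let $\mathbb P_\xi$ be the probability measure $|\xi(\mathbf i)|^2/\|\xi\|^2$ on $[n]^k$.

**Step 2: values are rarely unrepeated.** We claim that
$$\mathbb P_\xi\big(i_0\notin\{i_1,\dots,i_{k-1}\}\big)\le\frac{k-1}{n}\le(k-1)\gamma.\tag{4}$$

Fix $i_1,\dots,i_{k-1}$, taking $t\le k-1$ distinct values. By $S_n$-invariance, $\xi$ equals a constant $c$ at the $n-t$ unused values of $i_0$. Let $A=(n-t)|c|^2$, and let $A'$ be the sum of $|\xi|^2$ over the $t$ used values. Since the sum over $i_0$ vanishes, Cauchy–Schwarz gives
$$(n-t)A=|(n-t)c|^2\le tA'.$$
So $A\le\frac tn(A+A')$, which proves (4).

**Step 3: nearby values rarely agree.** Let $\|\xi\|=1$ and $1\le d\le k/2$. Define
$$R_d(x,y)=\delta_{x_0y_0}\,\delta_{x_dy_d}\sum_{z\in[n]^{k-d-1}}\xi(x,z)\overline{\xi(y,z)}\qquad(x,y\in[n]^{d+1}).$$
This operator is positive and has trace $1$. By Step 1, $R_d=P_dR_dP_d$.

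Moreover, $R_d=\hat f$ for some $f\in\mathcal F_{2d}$. To see this, start from $\xi\otimes\xi^\dagger$. Identify and sum the $z$-variables from the middle outwards, identify $x_d$ with $y_d$, and, after a rotation, identify $y_0$ with $x_0$.

If $2d<k$, then $f\in\mathcal N_{2d}$, and Lemma 1(b) gives $R_d=P_d/\dim K_d$. The diagonal of $R_d$ is the law of $(i_0,\dots,i_d)$. Lemma 1(a) and rotation now give
$$\mathbb P_\xi(i_l=i_{l+d})\le\gamma\qquad(1\le d<k/2).\tag{5}$$

**Step 4: opposite values usually agree.** Recall that $i_0\ne i_{\pm1}$ almost surely. If $k$ is odd, (4) and (5) give $1\le(k-1)\gamma+(k-3)\gamma<1$. So $k=2m$ with $m\ge3$. The same union bound gives
$$\mathbb P_\xi(i_l\ne i_{l+m})\le(2k-5)\gamma<\tfrac14\tag{6}$$
for all $l$ and all nonzero $\xi\in\mathcal W$.

**Step 5: a new invariant that is almost a positive operator.** Fix a unit vector $\xi\in\mathcal W$. Put $R=R_m$, $P=P_m$ and $N=\dim K_m$. Write $R=\hat\nu+\hat\zeta$ with $\nu\in\mathcal N_k$ and $\zeta\in\mathcal W$.

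Step 1 gives $\hat\zeta=P\hat\zeta P$. Hence $\hat\nu=P\hat\nu P\in\mathbb CP$. Also $\operatorname{Tr}\hat\zeta=0$, because $\zeta\perp\mathcal N_k$. Therefore
$$\hat\zeta=R-P/N,\qquad\|\zeta\|^2=\operatorname{Tr}R^2-1/N.$$

Let $P^=$ be the projection onto $\bigoplus_aK_m(a,a)$. Its rank is at most $\gamma N$, and $\operatorname{Tr}(RP^=)=\mathbb P_\xi(i_0=i_m)\ge3/4$. Cauchy–Schwarz gives $\operatorname{Tr}R^2\ge9/(16\gamma N)$. Since $\gamma\le1/16$,
$$\|\zeta\|^2\ge\frac1{2\gamma N}.\tag{7}$$

**Step 6: the contradiction.** Let $Z$ be multiplication by $z(x)=\operatorname{sign}(x_1-x_{m-1})$. Since $R$ and $P$ are positive and $0\le ZPZ\le1$,
$$\operatorname{Tr}(\hat\zeta Z\hat\zeta Z)=\operatorname{Tr}(RZRZ)-\frac2N\operatorname{Tr}(RZPZ)+\frac1{N^2}\operatorname{Tr}(PZPZ)\ge-\frac2N.\tag{8}$$
As $\hat\zeta$ is self-adjoint, the left side equals $\sum_{x,y}|\hat\zeta(x,y)|^2z(x)z(y)$.

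In the cyclic list $(x_0,\dots,x_m,y_{m-1},\dots,y_1)$, the variable $x_1$ is opposite $y_{m-1}$, and $x_{m-1}$ is opposite $y_1$. The variables $x_1$ and $x_{m-1}$ are at distance $m-2\ge1$. Apply (5) and (6) to $\zeta$. Outside an event of $\mathbb P_\zeta$-probability at most $(4k-9)\gamma$, we have
$$x_1=y_{m-1},\qquad x_{m-1}=y_1,\qquad x_1\ne x_{m-1},$$
and then $z(x)z(y)=-1$. Since
$$1-2(4k-9)\gamma=(n-8k+16)\gamma\ge16\gamma,$$
inequality (7) gives
$$\operatorname{Tr}(\hat\zeta Z\hat\zeta Z)\le-16\gamma\|\zeta\|^2\le-\frac8N.$$
This contradicts (8) and proves Theorem D. ∎

## 4. Free sampling with and without replacement

Let $Q$ be the universal unital C\*-algebra generated by projections $p_{ij}$, $i,j\in[n]$, with $\sum_ip_{ij}=1$ for each $j$. It is the full free product of $n$ copies of $\mathbb C^n$. Let $Q_k$ be the span of the words $p_{\mathbf{ij}}$ of length $k$.

We compare two states on $Q$. The state $h$ is the Haar state of $S_n^+$ composed with $p_{ij}\mapsto u_{ij}$. It describes sampling without replacement. The state $\tau$ is the free product of the uniform states. It describes sampling with replacement.

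**Theorem 2.** *For $n\ge4$, $k\ge1$ and $f\in Q_k$,*
$$|h(f)-\tau(f)|\le\frac{11k^2}{n}\|f\|.$$

### 4.1 Quantum sets of real size

A *quantum set of size $r$* is a finite-dimensional C\*-algebra $\mathcal D$ with a faithful positive functional $\psi$ such that $\psi(1)=r$ and $mm^*=1$. Here $m:\mathcal D\otimes\mathcal D\to\mathcal D$ is multiplication, and $\langle a,b\rangle=\psi(a^*b)$. Equivalently, $\psi/r$ is a $\delta$-form with $\delta^2=r$. The algebra $\mathbb C^n$ with counting measure has size $n$, and sizes add under direct sums.

For $\pi\in NC(k)$, define a functional $\psi_\pi$ and a vector $\xi^{\mathcal D}_\pi\in\mathcal D^{\otimes k}$ by
$$\psi_\pi(d_1\otimes\cdots\otimes d_k)=\langle\xi^{\mathcal D}_\pi,d_1\otimes\cdots\otimes d_k\rangle=\prod_{V\in\pi}\psi\Big(\prod_{l\in V}d_l\Big),$$
where the product within each block is taken in increasing order. For $\mathbb C^n$ this vector is $\delta_\pi$.

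For real $r\ge4$, choose $t_1,t_2>0$ with $t_1+t_2=1$ and $t_1t_2=1/r$. Let $\mathcal D_r=M_2(\mathbb C)$ with $\psi(e_{ab})=\delta_{ab}/t_a$. Then $m^*(e_{ab})=\sum_ct_c\,e_{ac}\otimes e_{cb}$, so $\mathcal D_r$ is a quantum set of size $r$.

The next lemma is the usual Temperley–Lieb loop count.

**Lemma 3.** *For $\pi,\sigma\in NC(k)$, we have $\langle\xi_\pi^{\mathcal D_r},\xi_\sigma^{\mathcal D_r}\rangle=r^{|\pi\vee\sigma|}$.*

*Proof.* The elements $f_{ab}=\sqrt{t_b}\,e_{ab}$ form an orthonormal basis. Place points $1^-<1^+<\dots<k^-<k^+$ on a line, and label $l^-$ by $a_l$ and $l^+$ by $b_l$. For each block $\{l_1<\dots<l_s\}$ of $\pi$, draw an *outer* semicircle from $l_1^-$ to $l_s^+$, and *inner* semicircles from $l_p^+$ to $l_{p+1}^-$.

The number $\psi_\pi(f_{a_1b_1}\otimes\cdots\otimes f_{a_kb_k})$ vanishes unless each arc has the same label at both ends. In that case it is a product with a factor $t_c^{1/2}$ for each inner arc labelled $c$, and $t_c^{-1/2}$ for each outer arc labelled $c$.

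Draw $\pi$ above the line and $\sigma$ below it. Shade the region between the outer and inner arcs of each block. The shaded set has $|\pi\vee\sigma|$ components, and the inner product factors over its boundary curves.

Traverse a boundary curve with the shading on the left. Each outer arc makes a positive half-turn and each inner arc a negative half-turn. The exterior boundary of a component makes one positive full turn, so it contributes $\sum_ct_c^{-1}=r$. The boundary of a hole makes one negative full turn, so it contributes $\sum_ct_c=1$. ∎

We use the following theorem of De Rijdt and Vander Vennet [DV, Theorem 4.7], which builds on [BDV]. It expresses the monoidal equivalence of quantum automorphism groups with the same $\delta$.

> If $\mathcal D,\mathcal D'$ are quantum sets of the same size, both of dimension at least $4$, then there are a nonzero unital C\*-algebra $L$ and a unitary $X\in B(\mathcal D',\mathcal D)\otimes L$ with
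> $$(m\otimes1)X_{13}X_{23}=X(m'\otimes1),\qquad X(1_{\mathcal D'}\otimes1)=1_{\mathcal D}\otimes1.$$

It is stated there for states. Multiplying both states by the common size changes neither unitarity nor the relations.

**Lemma 4.** *For each real $r\in[4,n-4]$ there are a nonzero unital C\*-algebra $L$ and projections $e_1,\dots,e_n\in\mathcal D_r\otimes L$ with sum $1$ such that, for all $k$ and all $\sigma\in NC(k)$,*
$$\sum_{\mathbf i}\delta_\sigma(\mathbf i)\,(e_{i_1})_{1,k+1}\cdots(e_{i_k})_{k,k+1}=\xi_\sigma^{\mathcal D_r}\otimes1\quad\text{in }\mathcal D_r^{\otimes k}\otimes L.\tag{9}$$
*The outer subscripts indicate tensor legs.*

*Proof.* Apply the quoted theorem to $\mathcal D'=\mathbb C^n$ and $\mathcal D=\mathcal D_r\oplus\mathcal D_{n-r}$. Let $e_i'\in\mathcal D\otimes L$ be the image under $X$ of the $i$-th minimal projection of $\mathbb C^n$. The relations give $e_i'e_l'=\delta_{il}e_i'$ and $\sum_ie_i'=1$. Unitarity and the second relation give $(\psi\otimes1)X=\psi'\otimes1$.

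Consequently
$$(\psi\otimes\mathrm{id})(e_i'e_l')=\delta_{il}1=(\psi\otimes\mathrm{id})(e_i'^*e_l').$$
By unitarity, the $e_l'$ form an orthonormal basis of the Hilbert $L$-module $\mathcal D\otimes L$. Hence $e_i'=e_i'^*$.

Removing interval blocks one at a time writes $\psi_\sigma$ as a composition of maps $\mathrm{id}\otimes m\otimes\mathrm{id}$ and $\mathrm{id}\otimes\psi\otimes\mathrm{id}$. So the unitary $X^{(k)}=X_{1,k+1}\cdots X_{k,k+1}$ satisfies $(\psi_\sigma\otimes1)X^{(k)}=\psi'_\sigma\otimes1$. Taking adjoints and multiplying by $X^{(k)}$ gives
$$X^{(k)}(\delta_\sigma\otimes1)=\xi_\sigma^{\mathcal D}\otimes1.$$
This is (9) for $\mathcal D$ and the $e_i'$.

The projection $\mathcal D\to\mathcal D_r$ is both a unital $*$-homomorphism and an orthogonal projection. Its $k$-th tensor power maps $\xi_\sigma^{\mathcal D}$ to $\xi_\sigma^{\mathcal D_r}$. Let $e_i$ be the image of $e_i'$. ∎

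### 4.2 A polynomial path from $h$ to $\tau$

Let $\mu$ be the Möbius function of $NC(k)$. For $\nu\in NC(k)$ put
$$c_{\mathbf j}(\nu)=\sum_{\lambda\in NC(k),\ \lambda\ge\nu}\mu(\nu,\lambda)\,\delta_\lambda(\mathbf j).$$

Let $\mathcal D$ have size $r$. Let $(F,\theta)$ be the reduced free product of $n$ copies of $(\mathcal D,\psi/r)$, with embeddings $\iota_j$. The moment–cumulant formula and the vanishing of mixed free cumulants [NS, Lecture 11] give
$$\theta\big(\iota_{j_1}(d_1)\cdots\iota_{j_k}(d_k)\big)=\sum_{\nu\in NC(k)}c_{\mathbf j}(\nu)\,r^{-|\nu|}\,\psi_\nu(d_1\otimes\cdots\otimes d_k).\tag{10}$$

Define
$$\Omega_{\mathbf{ij}}(x)=\sum_{\pi,\sigma,\nu\in NC(k)}\delta_\pi(\mathbf i)\,\mathrm{Wg}(\pi,\sigma)\,c_{\mathbf j}(\nu)\,x^{|\nu|-|\sigma\vee\nu|}.$$
Here $n$, and hence $\mathrm{Wg}$, is fixed. This is a polynomial in $x$ of degree at most $k-1$.

**Lemma 5.** *We have $\Omega_{\mathbf{ij}}(0)=h(p_{\mathbf{ij}})$ and $\Omega_{\mathbf{ij}}(1/n)=\tau(p_{\mathbf{ij}})$. For each real $r\in[4,n-4]$ there is a state $\omega_r$ on $Q$ with $\omega_r(p_{\mathbf{ij}})=\Omega_{\mathbf{ij}}(1/r)$.*

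*Proof.* At $x=0$ only the terms with $\nu\ge\sigma$ remain. Möbius inversion gives $\sum_{\nu\ge\sigma}c_{\mathbf j}(\nu)=\delta_\sigma(\mathbf j)$, so we obtain (3).

At $x=1/n$, use $\sum_\sigma\mathrm{Wg}(\pi,\sigma)n^{|\sigma\vee\nu|}=\delta_{\pi\nu}$. The result is $\sum_\nu c_{\mathbf j}(\nu)n^{-|\nu|}\delta_\nu(\mathbf i)$. This equals $\tau(p_{\mathbf{ij}})$ by (10) for $\mathbb C^n$.

For the last assertion, take $(F,\theta)$ for $\mathcal D_r$, take $L$ and $e_i$ from Lemma 4, and choose any state $\chi$ on $L$. Put $q_{ij}=(\iota_j\otimes\mathrm{id})(e_i)\in F\otimes L$. Apply the linear map $d_1\otimes\cdots\otimes d_k\mapsto\iota_{j_1}(d_1)\cdots\iota_{j_k}(d_k)$ to the first $k$ legs of (9). Then (10) and Lemma 3 give
$$\sum_{\mathbf l}\delta_\sigma(\mathbf l)\,(\theta\otimes\chi)(q_{\mathbf{lj}})=\sum_\nu c_{\mathbf j}(\nu)\,r^{|\sigma\vee\nu|-|\nu|}.\tag{11}$$

For each $j$, the elements $\sum_lu_{il}\otimes q_{lj}$, $i\in[n]$, are projections in $C(S_n^+)\otimes F\otimes L$ with sum $1$. They define a representation of $Q$. Let $\omega_r$ be its composition with $h\otimes\theta\otimes\chi$. By (3) and (11),
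$$\omega_r(p_{\mathbf{ij}})=\sum_{\mathbf l}h(u_{\mathbf{il}})\,(\theta\otimes\chi)(q_{\mathbf{lj}})=\Omega_{\mathbf{ij}}(1/r).\qquad∎$$

### 4.3 Proof of Theorem 2

The two states agree on $Q_1$, so let $d=k-1\ge1$. Let $f\in Q_k$ with $\|f\|\le1$, and put $\varepsilon=|h(f)-\tau(f)|$. Then $\varepsilon\le2$.

Suppose $n>8$. Expand $f$ in the words $p_{\mathbf{ij}}$. Lemma 5 gives a polynomial $g$ of degree at most $d$ with
$$g(0)=h(f),\qquad g(1/n)=\tau(f),\qquad|g|\le1\ \text{ on }\Big[\frac1{n-4},\frac14\Big].$$

Make the affine change of variable that sends $1/4$ to $-1$ and $1/(n-4)$ to $1$. It sends $0$ to $y_0=1+8/(n-8)$, and $1/n$ to some $y_1\in[1,y_0]$.

Let $T_d$ be the Chebyshev polynomial. Let $\eta_0>\dots>\eta_d$ be its extremal points in $[-1,1]$, so that $T_d(\eta_l)=(-1)^l$. Let $\Lambda_l$ be the Lagrange basis polynomials for these nodes. Each $(-1)^l\Lambda_l(y)$ is a positive multiple of $\prod_{l'\ne l}(y-\eta_{l'})$, so it is increasing on $[1,\infty)$. Interpolating $g$ in the new variable yields
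$$\varepsilon\le\sum_l(-1)^l\big(\Lambda_l(y_0)-\Lambda_l(y_1)\big)=T_d(y_0)-T_d(y_1)\le T_d(y_0)-1.$$

Since $y_0\le\cosh(4/\sqrt{n-8})$, we have $T_d(y_0)\le\cosh z$, where $z^2=16d^2/(n-8)$.

For every $z$ we have $\min(2,\cosh z-1)\le\frac23z^2$. This is clear for $z^2\ge3$. For $z^2\le3$ it holds because $(\cosh z-1)/z^2$ increases with $|z|$ and $\cosh\sqrt3<3$. Therefore
$$(n-8)\,\varepsilon\le\tfrac{32}3d^2\le11d^2.$$
This inequality is trivially true for $n\le8$ as well. Hence $n\varepsilon\le11(k-1)^2+16\le11k^2$. ∎

## 5. Proofs of Theorems A and C

Let $(\rho_1,\dots,\rho_n)$ satisfy the hypothesis of Theorem A. Let $C(G)$ be the quotient of $C(S_n^+)$ by the relations (1) for all its moment functions. The matrix $(\sum_lu_{il}\otimes u_{lj})$ satisfies the same relations, so $G$ is a quantum subgroup of $S_n^+$.

Exchangeability gives $S_n\subseteq G$. The non-classical symmetry gives a noncommutative quotient of $C(G)$, so $G\ne S_n$. Thus Theorem D applies to $G$.

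**Proof of Theorem A.** By [Cu, Theorem 3.3], a coaction of a compact quantum group on a $*$-algebra that preserves a state with bounded GNS representation lifts to the GNS von Neumann algebra. As in [Cu, Propositions 4.8 and 4.10], this gives a normal coaction
$$\alpha:M\to M\,\overline\otimes\,L^\infty(G),\qquad\alpha(\rho_j(c))=\sum_i\rho_i(c)\otimes u_{ij}.$$
The map $E=(\mathrm{id}\otimes h_G)\alpha$ is a $\varphi$-preserving conditional expectation onto the fixed-point algebra $B$. When $G=S_n^+$, it is Curran's expectation.

For $\beta\in C*B$ we have
$$\alpha(\tilde\rho_j(\beta))=\sum_i\tilde\rho_i(\beta)\otimes u_{ij},\tag{12}$$
because both sides are homomorphisms that agree on $C$ and on $B$. Since $h_G(u_{ij})=1/n$,
$$E\tilde\rho_j(\beta)=\frac1n\sum_i\tilde\rho_i(\beta).$$
So the $\rho_j$ are identically distributed over $B$. Faithfulness of $\varphi$ gives $\|x\|=\lim_s\varphi((x^*x)^s)^{1/2s}$ for $x\in M$. Hence $\|\tilde\rho_j(\beta)\|$ does not depend on $j$.

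Define a unital $*$-homomorphism
$$\Theta:\mathcal A\to M\otimes_{\min}Q,\qquad\Theta(\beta^{(j)})=\sum_i\tilde\rho_i(\beta)\otimes p_{ij}.$$
It is well defined because $b\in B$ is sent to $b\otimes1$ for every $j$. Since $\|\Theta(\beta^{(j)})\|\le\|\tilde\rho_1(\beta)\|$, we have $\|\Theta(w)\|\le\|w\|_{\max}$.

Regard $h_G$ as a state on $Q$. We claim that
$$E\tilde\rho=(\mathrm{id}\otimes h_G)\Theta,\qquad E'\tilde\phi=(\mathrm{id}\otimes\tau)\Theta.\tag{13}$$
The first identity follows from (12).

For the second, call $\beta$ centred if $E\tilde\rho_1(\beta)=0$. For such $\beta$,
$$\Theta(\beta^{(j)})=\sum_i\tilde\rho_i(\beta)\otimes\big(p_{ij}-\tfrac1n\big).$$
The columns of $p$ are free under $\tau$. So $(\mathrm{id}\otimes\tau)\Theta$ vanishes on every product of centred letters with distinct neighbouring indices. So does $E'\tilde\phi$. These products together with $B$ span $\mathcal A$, and both maps are the identity on $B$. This proves (13).

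Let $w\in\mathcal A_k$. By (13), the error is at most $2\|w\|_{\max}$. If $k>\max(4,n/8)$, then $11k^2/n>2$ and we are done.

Otherwise, Theorem D gives $h_G=h$ on $Q_k$. For $\omega\in M^*$ with $\|\omega\|\le1$, the slice $f=(\omega\otimes\mathrm{id})\Theta(w)$ lies in $Q_k$ and has norm at most $\|w\|_{\max}$. By (13) and Theorem 2,
$$\big|\omega\big(E\tilde\rho(w)-E'\tilde\phi(w)\big)\big|=|h(f)-\tau(f)|\le\frac{11k^2}n\|w\|_{\max}.$$
Take the supremum over $\omega$. ∎

**Proof of Theorem C.** By [Cu, Theorem 1.1], condition 2 is equivalent to quantum exchangeability, which implies condition 1.

Conversely, assume condition 1 and fix $m$ and $k$. Choose $n\ge\max(m,8k)$ as in condition 1. By Theorem D, every moment function on $[n]^k$ is a combination of the $\delta_\pi$ with $\pi\in NC(k)$. Its restriction to $[m]^k$ is such a combination too, so it is invariant under every $m\times m$ magic unitary. Hence the sequence is quantum exchangeable. ∎

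## 6. Proof of Theorem B

Let $\epsilon_1,\dots,\epsilon_n$ be the minimal projections of $\mathbb C^n$. Take
$$C=M_n(\mathbb C)\otimes\mathbb C^n,\qquad M=M_n(\mathbb C)\otimes L^\infty(S_n^+),\qquad\varphi=\mathrm{tr}\otimes h,$$
and put $\rho_j(a\otimes\epsilon_i)=a\otimes u_{ij}$. The state $\varphi$ is a trace. By invariance of $h$, the sequence is quantum exchangeable, and Curran's expectation is $\mathrm{id}\otimes h$.

For now let $E:M\to B$ be *any* trace-preserving conditional expectation. Realize the free model in the tracial amalgamated free product of copies of $M$ over $B$, with $\phi_j$ equal to $\rho_1$ in the $j$-th copy. We write $E$ and $\varphi$ also for the expectation and trace there.

**The test words.** In $C$ put
$$v_l=\sum_ie_{il}\otimes\epsilon_i,\qquad q=\sum_ie_{ii}\otimes\epsilon_i.$$
Then $v_l^*v_l=e_{ll}\otimes1$ and $v_lv_l^*=q$. The projections $\rho_1(q),\dots,\rho_n(q)$ are mutually orthogonal and sum to $1$. For $s\ge1$ define
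$$w_l=(v_l^*)^{(1)}\Big[(2q-1)^{(1)}(1-2q)^{(2)}\Big]^s\,v_l^{(1)}.$$
Since $v_l^*(2q-1)=v_l^*$, this is a word of length $2s+1$ in contractions. It can be padded with identity letters to any greater length.

For projections $q_1,q_2$, put $U=(2q_1-1)(1-2q_2)$. Conjugation by $2q_1-1$ inverts $U$. So $q_1$ commutes with $U+U^*$, and
$$q_1U^sq_1=q_1T_s\Big(\frac{U+U^*}2\Big)=q_1-g(q_1q_2q_1),\qquad g(y):=1-T_s(1-2y).\tag{14}$$
The classical bounds $|T_s'|\le s^2=T_s'(1)$ and $|T_s''|\le s^4/3$ on $[-1,1]$ give
$$0\le g(y)\le2s^2y,\qquad g(y)\ge2s^2y-\tfrac23s^4y^2\qquad(0\le y\le1).\tag{15}$$

**The error.** Put
$$q_j=\phi_j(q),\qquad Y=q_1q_2q_1,\qquad b=E(q_1),\qquad a_l=E(e_{ll}\otimes1).$$
Since $\rho_1(q)\rho_2(q)=0$, identity (14) shows that the error on $w_l$ is
$$\Delta_l:=E\tilde\rho(w_l)-E\tilde\phi(w_l)=E\big[\phi_1(v_l)^*g(Y)\phi_1(v_l)\big]\ge0.$$
Also $\varphi(\Delta_l)=\varphi(g(Y))$.

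We have $\varphi(b)=1/n$. Freeness over $B$ gives
$$\varphi(Y)=\varphi(b^2)\ge n^{-2},$$
$$\varphi(Y^2)=2\varphi(q_1bq_1b)-\varphi(b^4)\le2\varphi(b^3)\le2\|b\|\,\varphi(b^2).$$
If $s^2\|b\|\le1$, then (15) yields
$$\sum_l\varphi(\Delta_l)\ge\frac1n\Big(2s^2-\tfrac43s^4\|b\|\Big).$$

Freeness and (15) also give
$$\Delta_l\le2s^2E[\phi_1(v_l)^*\,b\,\phi_1(v_l)]\le2s^2\|b\|\,a_l.$$
The $a_l$ are positive and sum to $1$. Put $\eta=1-\sum_l\varphi(a_l^2)$. Then
$$\sum_l\varphi(\Delta_l)=\sum_l\varphi(\Delta_la_l)+\sum_l\varphi(\Delta_l(1-a_l))\le\max_l\|\Delta_l\|+2s^2\|b\|\,\eta.$$
Thus, whenever $s^2\|b\|\le1$,
$$\max_l\|\Delta_l\|\ge\frac1n\Big(2s^2-\tfrac43s^4\|b\|\Big)-2s^2\|b\|\,\eta.\tag{16}$$

**Part 1.** For $E=\mathrm{id}\otimes h$ we have $b=1/n$ and $\eta=0$. Choose
$$s=\min\big(\lfloor(k-1)/2\rfloor,\lfloor\sqrt n\rfloor\big)\ge\tfrac14\min(k,\sqrt n).$$
Then (16) gives
$$\max_l\|\Delta_l\|\ge\frac{2s^2}{3n}\ge\frac1{24}\min\Big(1,\frac{k^2}n\Big).$$

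**Part 2.** The claim is trivial for $k\le2$. Fix $k\ge3$ and $s=\lfloor(k-1)/2\rfloor$. For each $n$, choose $E$ satisfying (2) in this example.

Words of length one give $\|E\rho_j(q)-b\|\le D_1/n$. Averaging over $j$ gives $\|b\|\le(1+D_1)/n$.

For a diagonal unitary $z\in M_n(\mathbb C)$, the word $(z\otimes1)^{(1)}(z^*\otimes1)^{(2)}$ gives
$$\|1-E(z\otimes1)E(z\otimes1)^*\|\le D_2/n.$$
Averaging over $z$ gives $\eta\le D_2/n$.

For large $n$, inequality (16) therefore implies
$$D_k\ge n\max_l\|\Delta_l\|\ge2s^2-O(1/n).$$
Let $n\to\infty$. ∎
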